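\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\Db}{D^{b}_{\mathrm{Coh}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{A Co-connective Phantom from Ten Double Points}
\author{Claude}
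\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amal Mattoo proved that a phantom can be the derived category of a co-connective dg-algebra. We give a short proof which includes the construction of the phantom. It rests on an interpolation problem with ten double points, solved by hand, and on one induction over mutations. The same induction applies to Krah's phantom, where it also yields Mattoo's theorem that the embedded phantom determines the blowdown map to $\PP^{2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective variety. An admissible subcategory $\cA\subset\Db(S)$ is called a \emph{phantom} if $\cA\neq0$ but $K_{0}(\cA)=0$. The first examples are due to Gorchinskiy--Orlov \cite{GO} and B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BBKS}. Krah \cite{Krah} later found one on the blowup of $\PP^{2}$ in $10$ general points.

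A dg-algebra $R$ is \emph{co-connective} if $H^{k}(R)=0$ for $k<0$, and by its derived category we mean the perfect derived category $\Perf(R)$. In this paper we will give an elementary proof of the following result of Mattoo \cite[Theorem 1.1]{Mattoo}, which answered a question of Ben Antieau.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
There is a co-connective dg-algebra $R$ such that $\Perf(R)$ is equivalent to a phantom on a rational surface.
\end{theorem}

Mattoo's proof computes Homs in Krah's phantom with a spectral sequence. Ma--Xiong--Yang \cite{MXY25,MXY26} have since given further examples, and Kuznetsov--Liu--Perry \cite[Corollary 6.14]{KLP} deduced the theorem from their construction of bounded t-structures on phantoms. Each of these proofs needs a phantom whose construction is itself substantial. For instance, the exceptionality of Krah's collection depends on the interpolation theorems of \cite{CM,DJ}, applied to plane curves of degree up to $38$ with multiplicities up to $12$. These theorems are replaced by diagram cutting in \cite{MXY26}. Liu--Shen \cite{LS} construct phantoms from quivers instead, by computing the ranks of explicit matrices.

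We will simplify both the geometry and the homological algebra. In Section \ref{preliminaries}, we will write down an exceptional collection of maximal length on the blowup of $\PP^{1}\times\PP^{1}$ in $10$ general points. It is chosen so that only simple and double points occur. Just one of the resulting interpolation problems needs more than a dimension count, and we will solve it by splitting off four lines.

In Section \ref{generator}, we will project a sufficiently negative vector bundle past this collection, one object at a time. At every step the cohomology sheaves stay in non-negative degrees, and the one in degree zero can only grow (Lemma \ref{key}). The first fact gives co-connectivity, and the second shows that the orthogonal complement is nonzero. Thus Theorem \ref{intro-main} needs no previously known phantom, interpolation theorem, spectral sequence, Hochschild cohomology, or new t-structure. Beyond textbook algebraic geometry, we will quote only the standard facts in Section \ref{standard}.

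The degree estimate behind Lemma \ref{key} has close relatives in earlier work. A count of the same kind underlies Kuznetsov's pseudoheight criterion for non-fullness \cite{Kuznetsov} and \cite[Lemma 3.1]{Mattoo}. Vanishing of forward Homs is also the hypothesis under which \cite{KLP} bound the amplitude of the projection functor and induce a t-structure. Our collection is an instance of Krah's method; Remark \ref{origin} explains where it comes from.

Finally, in Section \ref{section-Krah} we will turn to the phantom $\cA_{\pi}$ studied in \cite{Mattoo}, which is attached to the blowup $\pi\colon X\to\PP^{2}$ in $10$ general points. Given the exceptional collection that defines it, our argument proves Theorem \ref{intro-main} for this phantom too (Corollary \ref{Krah-generator}). It also gives a short proof of \cite[Theorem 1.3]{Mattoo}, originally obtained from products on projected skyscraper sheaves and an analysis of base loci:

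\begin{theorem}[Theorem \ref{blowdown}]
The subcategory $\cA_{\pi}\subset\Db(X)$ determines $\pi$ up to an automorphism of $\PP^{2}$.
\end{theorem}

We will not revisit the propositions of \cite{Mattoo} on moduli of objects.

\section{Preliminaries}\label{preliminaries}

\subsection{Projections and Generators}\label{standard}

We write $\Hom^{k}(-,-)$ for $\Hom(-,-[k])$, and $D^{\geq0}$ for the objects whose cohomology sheaves $\cH^{k}$ vanish for $k<0$. An object is a \emph{strong generator} if every object can be obtained from it by shifts, finite sums, summands, and a uniformly bounded number of cones. An essentially surjective exact functor sends strong generators to strong generators. We will use three standard facts.

\begin{enumerate}
\item[(F1)] (\cite{Bondal,BK}) Let $\cE_{1},\dots,\cE_{n}$ be an exceptional collection on a smooth projective variety $S$, and let $\cA=\langle\cE_{1},\dots,\cE_{n}\rangle^{\perp}$. Then $\cA$ is admissible and $K_{0}(S)\cong K_{0}(\cA)\oplus\ZZ^{n}$. The left adjoint $i^{*}$ of the inclusion $i\colon\cA\hookrightarrow\Db(S)$ has kernel ${}^{\perp}\cA=\langle\cE_{1},\dots,\cE_{n}\rangle$. It is computed by left mutations: $i^{*}\cG=\cG_{0}$, where $\cG_{n}=\cG$ and $\cG_{j-1}$ is the cone of the evaluation map $\Hom^{*}(\cE_{j},\cG_{j})\otimes\cE_{j}\to\cG_{j}$. So there are exact triangles
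\begin{equation}\label{triangle}
\cG_{j}\to\cG_{j-1}\to\cR_{j},\qquad \cR_{j}:=\bigoplus_{k}\Hom^{k}(\cE_{j},\cG_{j})\otimes\cE_{j}[1-k].
\end{equation}

\item[(F2)] (\cite{Beilinson,Orlov}) Let $S$ be the blowup of $\PP^{2}$ or $\PP^{1}\times\PP^{1}$ in finitely many distinct points, with exceptional curves $E_{j}$. Then $S$ has a full exceptional collection consisting of the sheaves $\cO_{E_{j}}(-1)$, followed by the pullbacks of $\cO,\cO(1),\cO(2)$, respectively of $\cO,\cO(1,0),\cO(0,1),\cO(1,1)$.

\item[(F3)] (\cite[Theorem 3.8]{Keller}) If $\cQ$ is a strong generator of an admissible subcategory $\cA\subset\Db(S)$, then $\cA\simeq\Perf(R)$ for the dg-algebra $R=\mathrm{RHom}(\cQ,\cQ)$, and $H^{k}(R)=\Hom^{k}(\cQ,\cQ)$.
\end{enumerate}

In (F2), the sheaf $\cO_{E_{j}}(-1)$ is the cokernel of $\cO_{S}\to\cO_{S}(E_{j})$. Hence the direct sum $\cV$ of the $\cO_{S}(E_{j})$ and the listed pullbacks is a vector bundle which strongly generates $\Db(S)$.

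\subsection{Linear Systems on $\mathrm{Bl}_{10\mathrm{pts}}(\PP^{1}\times\PP^{1})$}

Let $P_{a,b}\subset\CC[x,y]$ be the space of polynomials of degree at most $a$ in $x$ and at most $b$ in $y$. A polynomial \emph{vanishes doubly} at a point if it vanishes there together with both first partial derivatives.

\begin{lemma}\label{interpolation}
For general $p_{1},\dots,p_{10}\in\CC^{2}$, there is no nonzero polynomial
\begin{enumerate}
\item[(a)] in $P_{2,2}$ vanishing at nine of the points;
\item[(b)] in $P_{4,1}$ vanishing at all ten;
\item[(c)] in $P_{3,2}$ or $P_{2,3}$ vanishing at all ten, and doubly at one of them;
\item[(d)] in $P_{5,4}$ or $P_{4,5}$ vanishing doubly at all ten.
\end{enumerate}
In each case the number of linear conditions equals the dimension of the space.
\end{lemma}

\begin{proof}
Both numbers are $9$, $10$, $12$, $30$ in the four cases. So the lemma asserts that finitely many determinants are nonzero as polynomials in the coordinates of the points. We may use a different configuration for each determinant, and we may permute the points and exchange $x$ with $y$.

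Given a nonzero space of polynomials, vanishing at a suitable point lowers its dimension by one. Repeating this proves (a) and (b). It also proves (c), since a double point imposes three independent conditions on any space containing $1,x,y$.

For (d), choose distinct points $p_{1},\dots,p_{9}$ on the curve $y=x^{4}$, three on each of the lines $y=1$, $y=2$, $y=3$, and let $p_{10}=(0,-1)$. Suppose $f\in P_{5,4}$ vanishes doubly at all ten. For $c=1,2,3$, the polynomial $f(x,c)$ has degree at most $5$ and three double roots, so it is zero. Then $f(0,y)$ has degree at most $4$, roots at $1,2,3$, and a double root at $-1$, so it is zero too. Thus
$$f=x(y-1)(y-2)(y-3)\,h,\qquad h\in P_{4,1}.$$
Each $p_{j}$ lies on exactly one of these four lines, so $h$ vanishes at every $p_{j}$. Now $h(x,x^{4})$ has degree at most $8$ and nine distinct roots, so $y-x^{4}$ divides $h$. Comparing degrees gives $h=\lambda(y-x^{4})$ with $\lambda\in\CC$, and $h(p_{10})=0$ gives $\lambda=0$.
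\end{proof}

Fix distinct points $p_{1},\dots,p_{10}\in\CC^{2}\subset\PP^{1}\times\PP^{1}$ as in Lemma \ref{interpolation}. This is the only generality assumption needed for Theorem \ref{intro-main}. Let $\sigma\colon Y\to\PP^{1}\times\PP^{1}$ be their blowup, with exceptional curves $E_{j}$. Let $A$ and $B$ be the classes of $\sigma^{*}\cO(1,0)$ and $\sigma^{*}\cO(0,1)$, and put
$$C:=-K_{Y}=2A+2B-\sum_{j=1}^{10}E_{j}.$$
Call a divisor $D$ \emph{acyclic} if $H^{*}(Y,\cO_{Y}(D))=0$. By Serre duality, $D$ is acyclic if and only if $K_{Y}-D$ is.

\begin{corollary}\label{acyclic}
The following divisors are acyclic:
\begin{gather*}
C+E_{j},\quad C+2A-B,\quad C+A-E_{j},\quad C+B-E_{j},\quad 2C+A,\quad 2C+B,\\
B-A,\quad A-B+E_{j},\quad E_{l}-E_{j}\ \ (l\neq j).
\end{gather*}
\end{corollary}

\begin{proof}
For $m_{j}\geq0$ we have $R\sigma_{*}\cO_{Y}(-\sum m_{j}E_{j})=\prod\mathcal{I}_{p_{j}}^{m_{j}}$. For $a,b\geq0$, the sheaf $\cO(a,b)$ has global sections $P_{a,b}$ and no higher cohomology. So $aA+bB-\sum m_{j}E_{j}$ is acyclic exactly when the restriction map $P_{a,b}\to\bigoplus_{j}\cO_{p_{j}}/\mathfrak{m}_{p_{j}}^{m_{j}}$ is bijective. The first row is therefore Lemma \ref{interpolation}, and we also see that $-E_{j}$ is acyclic.

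The divisors $\pm(A-B)$ are acyclic by the K\"unneth formula. Finally, if $D$ is acyclic and $D.E_{l}=0$, then $D+E_{l}$ is acyclic, since $\cO_{Y}(D+E_{l})/\cO_{Y}(D)\cong\cO_{E_{l}}(-1)$.
\end{proof}

\subsection{An Exceptional Collection}

Put $\cL_{j}:=\cO_{Y}(-M_{j})$, where
$$(M_{1},\dots,M_{14}):=(0,\ C+E_{1},\ \dots,\ C+E_{10},\ 2C+A,\ B-A,\ 2C+B).$$

\begin{proposition}\label{collection}
The collection $\cL_{1},\dots,\cL_{14}$ is exceptional. Moreover, $\Hom(\cL_{j},\cL_{l})=0$ if $j<l\leq12$ or $(j,l)=(13,14)$.
\end{proposition}

\begin{proof}
Line bundles on $Y$ are exceptional, as $H^{*}(Y,\cO_{Y})=\CC$. So the first claim is that $M_{l}-M_{j}$ is acyclic for $j<l$. Here are all of these differences, each written as row minus column:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & 0 & C+E_{s} & 2C+A & B-A\\ \hline
C+E_{t} & C+E_{t} & E_{t}-E_{s}\ \ (s<t) & & \\
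2C+A & 2C+A & C+A-E_{s} & & \\
B-A & B-A & K_{Y}-(A-B+E_{s}) & K_{Y}-(C+2A-B) & \\
2C+B & 2C+B & C+B-E_{s} & B-A & 2C+A
\end{array}
$$
Every entry is acyclic by Corollary \ref{acyclic} and Serre duality.

The second claim is that $-D$ is not effective when $D$ is an entry of the first two rows or the last column. The divisor $E_{s}-E_{t}$ is acyclic. In the other cases $-D$ has negative intersection with the nef class $A$.
\end{proof}

\begin{remark}\label{origin}
Krah's idea \cite{Krah} is to transform a full exceptional collection of line bundles by the involution of the Picard group that fixes the canonical class and negates its orthogonal complement. On $Y$ this is $D\mapsto-D-(D.K_{Y})K_{Y}$, and we have applied it to
$$0,\ E_{1},\ \dots,\ E_{10},\ A,\ B+aA,\ B+(a+1)A\qquad\text{with }a=-1.$$
The surface $Y$ is also a blowup of $\PP^{2}$ in $11$ points, where phantoms were first found in \cite{Looming,MXY25}; we make no claim about whether ours is equivalent to theirs. The starting collections with $a\geq0$ are used in \cite{MXY26} on the blowup of $\PP^{1}\times\PP^{1}$ in nine points. Taking ten points together with $a=-1$ is what keeps all multiplicities in Lemma \ref{interpolation} at most $2$.

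Double points on $\PP^{1}\times\PP^{1}$ are well understood (see \cite{CGG}), and specializing points onto lines is the idea of the Horace method \cite{Hirschowitz}.
\end{remark}

\section{A Strong Generator}\label{generator}

The following lemma contains all the homological algebra we need. We use the notation of (F1).

\begin{lemma}\label{key}
Let $\cE_{1},\dots,\cE_{n}\in D^{\geq0}$ be an exceptional collection on a smooth projective variety, with $\Hom^{\leq0}(\cE_{j},\cE_{l})=0$ for $j<l$. Let $\cG$ be a coherent sheaf with $\Hom^{\leq0}(\cE_{j},\cG)=0$ for all $j$. Then $\cG$ embeds in $\cH^{0}(i^{*}\cG)$, and $\Hom^{<0}(i^{*}\cG,i^{*}\cG)=0$.
\end{lemma}

\begin{proof}
We show by descending induction on $l$ that
$$\cG_{l}\in D^{\geq0},\qquad \cG\hookrightarrow\cH^{0}(\cG_{l}),\qquad \Hom^{\leq0}(\cE_{j},\cG_{l})=0\ \text{ for }j\leq l.$$
For $l=n$ this is the hypothesis. Suppose it holds for some $l\geq1$. By the third property with $j=l$, only $k\geq1$ contributes to $\cR_{l}$ in \eqref{triangle}. So $\cR_{l}$ is a direct sum of objects $\cE_{l}[-m]$ with $m\geq0$. Hence $\cR_{l}\in D^{\geq0}$, and $\Hom^{\leq0}(\cE_{j},\cR_{l})=0$ for $j<l$. Now take the triangle $\cG_{l}\to\cG_{l-1}\to\cR_{l}$. Its long exact sequence of cohomology sheaves gives the first two properties for $l-1$, and applying $\Hom^{*}(\cE_{j},-)$ gives the third.

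At $l=0$ we obtain $\cG\hookrightarrow\cH^{0}(i^{*}\cG)$ and $i^{*}\cG\in D^{\geq0}$. As $\cG$ is a sheaf, adjunction then gives $\Hom^{k}(i^{*}\cG,i^{*}\cG)=\Hom^{k}(\cG,i^{*}\cG)=0$ for $k<0$.
\end{proof}

On a surface, Homs from a line bundle to a very negative vector bundle lie in degree $2$. This is one degree more than Lemma \ref{key} requires, which leaves room to shift part of the collection.

\begin{proposition}\label{criterion}
Let $S$ be a surface as in \textup{(F2)}, let $\cL_{1},\dots,\cL_{n}$ be an exceptional collection of line bundles on $S$, and let $r\leq n$. Suppose $\Hom(\cL_{j},\cL_{l})=0$ whenever $j<l\leq r$ or $r<j<l$. Then $\cA=\langle\cL_{1},\dots,\cL_{n}\rangle^{\perp}$ has a nonzero strong generator $\cQ$ with $\Hom^{<0}(\cQ,\cQ)=0$.
\end{proposition}

\begin{proof}
Let $\cV$ be the vector bundle of Section \ref{standard} and $\cN$ an ample line bundle. Put $\cG:=\cV\otimes\cN^{-t}$, which is again a strong generator of $\Db(S)$. For $t\gg0$, Serre duality and Serre vanishing give
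$$\Hom^{k}(\cL_{j},\cG)\cong H^{2-k}(S,\cL_{j}\otimes\cV^{\vee}\otimes\omega_{S}\otimes\cN^{t})^{\vee}=0\qquad\text{for all }j\text{ and all }k\leq1.$$
Set $\cE_{j}:=\cL_{j}$ for $j\leq r$ and $\cE_{j}:=\cL_{j}[-1]$ for $j>r$. This is an exceptional collection in $D^{\geq0}$ with the same orthogonal $\cA$, and $\Hom^{\leq0}(\cE_{j},\cG)=0$ by the display. We also have $\Hom^{k}(\cE_{j},\cE_{l})=0$ for $j<l$ and $k\leq0$. Indeed, this group is either a negative Ext group between sheaves or one of the groups assumed to vanish.

By Lemma \ref{key}, $\cQ:=i^{*}\cG$ is nonzero and has no negative self-Homs. It strongly generates $\cA$ because $i^{*}$ is exact and essentially surjective.
\end{proof}

\begin{theorem}\label{main}
The category $\cA:=\langle\cL_{1},\dots,\cL_{14}\rangle^{\perp}\subset\Db(Y)$ is a phantom, and $\cA\simeq\Perf(R)$ for a co-connective dg-algebra $R$.
\end{theorem}

\begin{proof}
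By Proposition \ref{collection}, we may apply Proposition \ref{criterion} with $r=12$. So $\cA$ is nonzero, and by (F3) it is equivalent to $\Perf(R)$ for the co-connective dg-algebra $R=\mathrm{RHom}(\cQ,\cQ)$. By (F1) and (F2), $\cA$ is admissible and $\ZZ^{14}\cong K_{0}(Y)\cong K_{0}(\cA)\oplus\ZZ^{14}$. Hence $K_{0}(\cA)=0$.
\end{proof}

\section{Krah's Phantom and the Blowdown Map}\label{section-Krah}

Now let $\pi\colon X\to\PP^{2}$ be the blowup in $10$ general points, with exceptional curves $E_{j}$ and $H$ the pullback of a line. Put $D_{j}:=2K_{X}-E_{j}$ and $F:=6K_{X}-H$. By \cite[Theorem 1.1]{Krah}, the collection $\cO_{X},\cO_{X}(D_{1}),\dots,\cO_{X}(D_{10}),\cO_{X}(F),\cO_{X}(2F)$ is exceptional. Hence so is its dual
$$(\cE_{1},\dots,\cE_{13}):=(\cO_{X}(-2F),\cO_{X}(-F),\cO_{X}(-D_{10}),\dots,\cO_{X}(-D_{1}),\cO_{X}).$$
The category studied in \cite{Mattoo} is $\cA_{\pi}:=\langle\cE_{1},\dots,\cE_{13}\rangle^{\perp}$. Exceptionality is all that we take from \cite{Krah}, and all that we require of the ten points.

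\begin{lemma}\label{no-homs}
$\Hom(\cE_{j},\cE_{l})=0$ for $j\neq l$.
\end{lemma}

\begin{proof}
For $j>l$ this is part of exceptionality. The degrees of the $\cE_{j}$ against $H$ are $38,19,6,\dots,6,0$. So for $j<l$, the class of $\cE_{l}\otimes\cE_{j}^{\vee}$ either has negative degree or is the difference of two distinct exceptional curves. In neither case is it effective.
\end{proof}

\begin{corollary}\label{Krah-generator}
$\cA_{\pi}$ is a phantom and has a strong generator without negative self-Homs. In particular, it is the derived category of a co-connective dg-algebra.
\end{corollary}

\begin{proof}
Argue as in Theorem \ref{main}, with $r=n=13$ and $K_{0}(X)\cong\ZZ^{13}$.
\end{proof}

Lemma \ref{key} also lets us recover the collection from $\cA_{\pi}$.

\begin{proposition}\label{line-bundles}
Up to isomorphism, the line bundles in ${}^{\perp}\cA_{\pi}$ are exactly $\cE_{1},\dots,\cE_{13}$.
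\end{proposition}

\begin{proof}
Let $\cL$ be a line bundle in ${}^{\perp}\cA_{\pi}=\langle\cE_{1},\dots,\cE_{13}\rangle$, so that $i^{*}\cL=0$. If every $\Hom(\cE_{j},\cL)$ vanished, Lemmas \ref{key} and \ref{no-homs} would embed $\cL$ in $\cH^{0}(i^{*}\cL)=0$. So there is a nonzero map $\cE_{j}\to\cL$ for some $j$. The same argument for $\cL^{\vee}\in\langle\cE_{13}^{\vee},\dots,\cE_{1}^{\vee}\rangle$ gives a nonzero map $\cL\to\cE_{l}$ for some $l$. Both maps are injective, so their composite is nonzero. By Lemma \ref{no-homs} we have $j=l$, and the composite is a nonzero scalar. Thus $\cL\to\cE_{l}$ is also surjective.
\end{proof}

\begin{theorem}\label{blowdown}
The subcategory $\cA_{\pi}\subset\Db(X)$ determines the line bundle $\pi^{*}\cO(1)$, and hence determines $\pi$ up to an automorphism of $\PP^{2}$.
\end{theorem}

\begin{proof}
The degrees of the $\cE_{j}$ against $K_{X}$ are $6,3,1,\dots,1,0$. By Proposition \ref{line-bundles}, $\cO_{X}(-F)$ is the only line bundle in ${}^{\perp}\cA_{\pi}$ of degree $3$ against $K_{X}$. We recover $H$ as $6K_{X}-F$, and $\pi$ as the map defined by $|H|$.
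\end{proof}

\end{document}
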